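# State-independent role of curvature in vacuum entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how spacetime curvature affects the entanglement acquired by two small, freely falling probes of a scalar field, for an arbitrary spacetime and Hadamard state. For probes of size $\ell$, curvature first appears at order $\ell^2$, and so does the state. We obtain the complete term of this order, with a controlled remainder. We then prove that the state cancels from the negativity whenever the probes are spacelike separated mirror images of each other. This includes identical, initially static probes with any even switching function. The state returns only at order $\ell^4$, through $\langle\nabla_a\phi\nabla_b\phi\rangle$. For suitable switching functions, the leading correction in twenty frames determines the whole Riemann tensor, with no knowledge of the state. The null convergence condition is equivalent to convexity of this correction under boosts along the separation.

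## I. Introduction

The correlations of a quantum field carry information about the spacetime on which it lives. They also depend on the state of the field, and a general spacetime has no preferred vacuum. An attempt to read geometry from entanglement must therefore separate these two influences. In this work we show that, for suitably arranged probes, the entanglement measure makes this separation by itself.

Two Unruh-DeWitt detectors can become entangled by coupling to a field, even when no signal passes between them [2–4]. The effect of gravity on this process has been studied in particular backgrounds, such as weak static fields [5] and spacetimes of constant curvature [6–8]. Hari K, Barman and Kothawala [1] treated an arbitrary background. They expanded the geodesic interval between two geodesic detectors to first order in the Riemann tensor, inserted it in the leading pole of the propagator, and proposed the resulting negativity as a probe of curvature.

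However, for a probe of size $\ell$, three other parts of the propagator enter at the same order $\ell^2$, up to a logarithm. These are the van Vleck determinant, the logarithmic tail and the state-dependent regular part. They are dropped in [1], and the last of them is not bounded by the curvature. All three are kept in the single-detector analyses of [9, 10]. In [9] the Riemann tensor is recovered from excitation probabilities, with the state treated as a further unknown to be fitted. Geometry has also been recovered from the two-point function itself [11–13]. To our knowledge, it has not been established whether the effect of curvature on *entanglement* is universal, or whether it determines the curvature.

We settle both questions at leading order in the coupling. For identical, initially static, spacelike separated detectors with an even switching function, we prove

$$
\mathcal N^{(2)}=\mathcal N_0+\ell^2\Big[A\,R_{\xi0\xi0}+K\,(R_{00}+R_{\xi\xi})+B\big(m^2+(\zeta-\tfrac16)R\big)\Big]+O(\ell^4\ln\ell).\tag{1}
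$$

Here $0$ labels the four-velocity and $\xi$ the direction of separation. The numbers $\mathcal N_0,A,K,B$ are explicit flat-spacetime integrals, and $K>0$. None of them depends on the state. The terms $K$ and $B$ are absent from [1].

The setup is as follows. A real field obeys $(\Box-m^2-\zeta R)\phi=0$ on a four-dimensional globally hyperbolic spacetime of signature $(-+++)$. We use the curvature convention in which a sphere has $R_{1212}>0$. Throughout, "state" means a Hadamard state with $\langle\phi\rangle=0$.

Two pointlike two-level detectors start in their ground states and have the usual monopole coupling to $\phi$, of strength $c_0$. We write proper time as $\ell\tau$ and the common gap as $\omega/\ell$. The switching functions $\chi_j(\tau)$ are real, smooth, compactly supported and not identically zero, and $\chi_2(\tau)$ equals either $\chi_1(\tau)$ or $\chi_1(-\tau)$. With $f_j=\chi_je^{i\omega\tau}$, the local and non-local terms of the detectors' density matrix are

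$$
\begin{aligned}
\mathcal I_j&=\ell^2\!\iint d\tau'd\tau\;\bar f_j(\tau')f_j(\tau)\,\langle\phi(x_j(\tau'))\,\phi(x_j(\tau))\rangle,\\
\mathcal I_\varepsilon&=\ell^2\!\iint d\tau\,ds\;f_1(\tau)f_2(s)\,\langle T\phi(x_1(\tau))\,\phi(x_2(s))\rangle .
\end{aligned}\tag{2}
$$

To order $c_0^2$ the negativity is $c_0^2\max(0,\mathcal N^{(2)})$, where [1, 14]

$$
\mathcal N^{(2)}=\sqrt{\tfrac14(\mathcal I_1-\mathcal I_2)^2+|\mathcal I_\varepsilon|^2}-\tfrac12(\mathcal I_1+\mathcal I_2).\tag{3}
$$

We study $\mathcal N^{(2)}$ as $\ell\to0$, with the dimensionless data held fixed. Constants in error terms may depend on these data, on the metric and on the state.

The paper is arranged as follows. Section II collects the geometric ingredients and proves a positivity property of the non-local term. Section III derives the expansion of the negativity and the cancellation of the state. Section IV inverts the result to obtain the curvature. Section V checks it in two exactly solvable backgrounds, and Sec. VI concludes.

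## II. Geometry of the probes and of the field correlations

### A. Geodesic interval between the detectors

Fix an event $p$, a vector $D$ at $p$, and future-directed unit timelike vectors $u_1,u_2$ at $p$. Parallel transport $u_1$ and $u_2$ along the geodesic tangent to $D$, to the events $\exp_p(-\ell D/2)$ and $\exp_p(\ell D/2)$ respectively. These are the initial data of the two geodesics $x_j(\tau)$. The configurations of [1] have $D\cdot u_1=0$ and $d_0=\ell|D|$, and $\boldsymbol v_0$ is the velocity of $u_2$ relative to $u_1$.

Put

$$
a=\tau u_1,\qquad b=s\,u_2,\qquad X(\tau,s)=D+b-a .\tag{4}
$$

We assume $X\ne0$ on $\operatorname{supp}\chi_1\times\operatorname{supp}\chi_2$, so that the detectors do not collide while switched on. Appendix A shows that the squared geodesic distance between $x_1(\tau)$ and $x_2(s)$ is

$$
\sigma^2=\ell^2\big[X^2-\tfrac13\ell^2Q+O(\ell^3)\big],\tag{5}
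$$

$$
Q=R(a,D,a,D)+R(a,D,b,D)+R(b,D,b,D)+2R(a,b,a+b,D)+R(a,b,a,b).\tag{6}
$$

The Riemann tensor is evaluated at $p$. This plays the role of the Fermi-coordinate expansion of [1], but it uses both proper times and is symmetric between the detectors.

### B. Hadamard form of the Green's functions

Near $p$, the two-point function of any Hadamard state has the form [15–17]

$$
\frac1{4\pi^2}\Big[\frac{\Delta^{1/2}}{\sigma^2}+V\ln\frac{\sigma^2}{\lambda^2}\Big]+W .\tag{7}
$$

For the time-ordered function, $\sigma^2\to\sigma^2+i0$. For the Wightman function on a single geodesic, $\sigma^2\to-\ell^2(\tau'-\tau-i0)^2$. The length $\lambda$ is arbitrary.

We choose $V$ to agree inside the light cone with the tail of the classical Green's function. Then $\Delta^{1/2}$, $V$ and $W$ are smooth, real and symmetric, and only $W$ depends on the state. For two points near $p$ with separation $\ell X$,

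$$
\Delta^{1/2}=1+\tfrac1{12}\ell^2\,\mathrm{Ric}(X,X)+O(\ell^3),\qquad V(p,p)=\tfrac14\mu,\qquad \mu:=m^2+(\zeta-\tfrac16)R .\tag{8}
$$

The state will enter through

$$
w_\ell=W(p,p)+\frac{\mu}{16\pi^2}\ln\frac{\ell^2}{\lambda^2}.\tag{9}
$$

This quantity can be changed at will. Let $\varphi$ be a smooth real solution of the field equation. An equal mixture of a given state displaced by $+\varphi$ and by $-\varphi$ is again a state, with $W$ increased by $\varphi(x)\varphi(x')$. The value and gradient of $\varphi$ at $p$ can be prescribed freely.

### C. Causal structure and mirror configurations

For a function $Y(\tau,s)$, define the flat-spacetime integrals

$$
\langle Y\rangle_k=\frac1{4\pi^2}\iint d\tau\,ds\;\frac{f_1(\tau)f_2(s)\,Y}{(X^2+i0)^k}.\tag{10}
$$

Let $\hat f(k)=\int f e^{ik\tau}d\tau$, $F_j=\hat f_j(0)$ and $F=F_1$, so that $|F_2|=|F|$. In the massless Minkowski vacuum, the terms (2) and the negativity are

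$$
\mathcal I_0=\frac1{4\pi^2}\int_0^\infty k\,|\hat f_1(k)|^2dk,\qquad M_0=\langle1\rangle_1,\qquad \mathcal N_0=|M_0|-\mathcal I_0 .\tag{11}
$$

We call a configuration a *mirror configuration* if

$$
\chi_2(\tau)=\chi_1(-\tau),\qquad D\cdot u_1=D\cdot u_2,\qquad X^2>0\ \text{ on }\operatorname{supp}\chi_1\times\operatorname{supp}\chi_2 .\tag{12}
$$

The last condition makes the two interactions spacelike separated for small $\ell$. The second allows any relative velocity perpendicular to the separation. These are conditions on the probes alone, and the spacetime need have no symmetry.

**Lemma.** *In every mirror configuration, $M_0$ is real and strictly positive.*

*Proof.* Let $\gamma=-u_1\cdot u_2\ge1$ and $q(\tau)=\tau^2+2(D\cdot u_1)\tau$. By (12), $f_2(-s)=\bar f_1(s)$ and

$$
X(\tau,-s)^2=D^2-q(\tau)-q(s)-2\gamma\tau s .
$$

This is bounded below by a positive constant on the support. We may therefore use $1/X^2=\int_0^\infty e^{-\kappa X^2}d\kappa$, and expand $e^{2\gamma\kappa\tau s}$ in its power series. This gives

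$$
4\pi^2M_0=\int_0^\infty d\kappa\;e^{-\kappa D^2}\sum_{n=0}^\infty\frac{(2\gamma\kappa)^n}{n!}\,\Big|\int d\tau\,\tau^ne^{\kappa q(\tau)}f_1(\tau)\Big|^2 .\tag{13}
$$

A nonzero function of compact support has a nonzero moment, so the right side is positive. ∎

This is an elementary instance of wedge reflection positivity [18, 19]. Time-reversal symmetry and modular conjugation have been applied to detector pairs for other purposes in [20, 21].

## III. Computing the entanglement

### A. General curved spacetime

We begin with an arbitrary configuration, which need not be spacelike separated.

**Theorem 1.** *Suppose $M_0=|M_0|e^{i\alpha}\ne0$. Then, in every state,*

$$
\mathcal N^{(2)}=\mathcal N_0+\ell^2\big(\mathcal G-\mathcal S\,w_\ell\big)+O(\ell^3\ln\ell),\tag{14}
$$

*where*

$$
\mathcal G=\mathrm{Re}\Big(e^{-i\alpha}\big[\tfrac13\langle Q\rangle_2+\tfrac1{12}\langle\mathrm{Ric}(X,X)\rangle_1\big]\Big)+\frac{|F|^2}{96\pi^2}\sum_{j=1}^2\mathrm{Ric}(u_j,u_j)+B\mu ,\tag{15}
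$$

$$
\begin{aligned}
\mathcal S&=|F|^2-\mathrm{Re}\big(e^{-i\alpha}F_1F_2\big)\ \ge0,\\
B&=\tfrac14\mathrm{Re}\big(e^{-i\alpha}\langle\ln(X^2+i0)\rangle_0\big)-\frac{L}{16\pi^2},\\
L&=\iint d\tau'd\tau\,\bar f_1(\tau')f_1(\tau)\ln\!\big[-(\tau'-\tau-i0)^2\big].
\end{aligned}\tag{16}
$$

*The term of order $\ell^2$ is independent of the state if and only if $\mathcal S=0$.*

*Proof.* We first justify expanding under the singular integrals. The function $\Sigma=\sigma^2/\ell^2$ is smooth in $(\ell,\tau,s)$, including at $\ell=0$, where it equals $X^2$. At a zero of $X^2$ the vector $X$ is null and nonzero, so $\partial_sX^2=2X\cdot u_2\neq0$.

For small $\ell$ we can therefore use $\Sigma$ in place of $s$ as an integration variable near its zeros. After a partition of unity, $(\Sigma+i0)^{-1}$ and $\ln(\Sigma+i0)$ are fixed distributions acting on test functions that depend smoothly on $\ell$. The same is true of the local terms, because there $\Sigma=-(\tau'-\tau)^2$ exactly.

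Each integral in (2) thus has the form $r_0(\ell)+r_1(\ell)\ln\ell$, with $r_0$ and $r_1$ smooth near $\ell=0$. Their Taylor coefficients are found by differentiating the integrand.

*The local terms.* Equations (7)–(9) give

$$
\mathcal I_j=\mathcal I_0+\ell^2\Big[-\frac{|F|^2}{48\pi^2}\mathrm{Ric}(u_j,u_j)+\frac{\mu L}{16\pi^2}+|F|^2w_\ell\Big]+O(\ell^3\ln\ell).\tag{17}
$$

The real numbers $\mathcal I_0$ and $L$ are the same for both detectors, since they are unchanged under $f(\tau)\to\bar f(-\tau)$.

*The non-local term.* Using also (5),

$$
\mathcal I_\varepsilon=M_0+\ell^2\Big[\tfrac13\langle Q\rangle_2+\tfrac1{12}\langle\mathrm{Ric}(X,X)\rangle_1+\tfrac14\mu\langle\ln(X^2+i0)\rangle_0+F_1F_2\,w_\ell\Big]+O(\ell^3\ln\ell).\tag{18}
$$

*The negativity.* Since $M_0\ne0$, the function (3) is smooth near $(\mathcal I_0,\mathcal I_0,M_0)$. Its differential there is $\mathrm{Re}(e^{-i\alpha}\delta\mathcal I_\varepsilon)-\frac12(\delta\mathcal I_1+\delta\mathcal I_2)$. Inserting (17) and (18) gives (14). The last assertion follows because $w_\ell$ can be increased by any amount, as shown in Sec. II B. ∎

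When $\mathcal S>0$, therefore, no formula involving only the curvature can give the leading correction.

### B. Mirror configurations: cancellation of the state

In a mirror configuration $F_2=\bar F_1$, and the Lemma gives $\alpha=0$. Hence $\mathcal S=0$. In fact the cancellation extends one order further. Let $F'=dF/d\omega$ and define the complex vector

$$
P=F\,D+iF'\,(u_1+u_2).
$$

**Theorem 2.** *Consider any mirror configuration.*

*(a) In every state,*

$$
\mathcal N^{(2)}=\mathcal N_0+\ell^2\,\mathcal G+O(\ell^3).\tag{19}
$$

*(b) If $\delta$ denotes the difference between any two states, then*

$$
\delta\mathcal N^{(2)}=-\tfrac12\,\ell^4\,\bar P^aP^b\,\delta\langle\nabla_a\phi\nabla_b\phi\rangle(p)+O(\ell^5).\tag{20}
$$

*Unless $F=F'=0$, there are pairs of states for which the $\ell^4$ term is nonzero.*

*(c) If $u_1=u_2$ and $\chi_1$ is even, the remainder in (19) is $O(\ell^4\ln\ell)$.*

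*Proof.* Put $\mathcal N_{\rm lin}=\mathrm{Re}\,\mathcal I_\varepsilon-\frac12(\mathcal I_1+\mathcal I_2)$ and $z=\big(\frac12(\mathcal I_1-\mathcal I_2),\,\mathrm{Im}\,\mathcal I_\varepsilon\big)$. Then

$$
\mathcal N^{(2)}-\mathcal N_{\rm lin}=\sqrt{(\mathrm{Re}\,\mathcal I_\varepsilon)^2+|z|^2}-\mathrm{Re}\,\mathcal I_\varepsilon ,
$$

and $\mathrm{Re}\,\mathcal I_\varepsilon\to M_0>0$ by the Lemma. Because $F_1F_2=|F|^2$, the terms in $w_\ell$ drop out of $z$. Equations (17) and (18) then give $z=O(\ell^2)$, and so $\mathcal N^{(2)}-\mathcal N_{\rm lin}=O(\ell^4)$.

Between two states only the smooth kernel $W$ changes, so $\delta z=O(\ell^3)$ and $\delta\mathcal I_\varepsilon=O(\ell^2)$. The derivatives of the expression above with respect to $z$ and $\mathrm{Re}\,\mathcal I_\varepsilon$ are $O(|z|)$ and $O(|z|^2)$ respectively. Hence $\delta(\mathcal N^{(2)}-\mathcal N_{\rm lin})=O(\ell^5)$. It remains to study $\mathcal N_{\rm lin}$.

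Let $\nu$ be the complex measure equal to $f_1d\tau$ on the first worldline and to $-\bar f_2ds$ on the second. By (2), a smooth real symmetric term $C(x,x')$ in the two-point function contributes

$$
-\tfrac12\ell^2\iint C(x,x')\,d\bar\nu(x)\,d\nu(x')\tag{21}
$$

to $\mathcal N_{\rm lin}$. The total mass of $\nu$ is $F_1-\bar F_2=0$.

In normal coordinates at $p$, the worldlines are $\ell(-D/2+\tau u_1)$ and $\ell(D/2+su_2)$, up to $O(\ell^2)$. Since $\int\tau f_1=-\int s\bar f_2=-iF'$, the first moment of $\nu$ is $-\ell P+O(\ell^2)$. In the Taylor expansion of $C$, every term independent of $x$ or of $x'$ integrates to zero. Thus (21) equals

$$
-\tfrac12\ell^4\,\bar P^aP^b\,\nabla_a\nabla_{b'}C(p,p)+O(\ell^5).\tag{22}
$$

The coefficient of $\ln\ell$ in $\mathcal N_{\rm lin}$ is (21) with $C=V/2\pi^2$, so it is $O(\ell^4)$. Together with Theorem 1, this proves (a).

Taking $C=\delta W$ proves (20). For $\delta W=\varphi\otimes\varphi$ the leading term is $-\frac12\ell^4|P\cdot\nabla\varphi|^2$, which can be made nonzero if $P\neq0$. The vectors $D$ and $u_1+u_2$ are linearly independent, since otherwise $X(\tau,-\tau)$ would not be spacelike. So $P=0$ only if $F=F'=0$. This proves (b).

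For (c), continue the construction to negative $\ell$, reading $\ln\ell$ as $\ln|\ell|$. When $u_1=u_2$ we have $x_1(\tau;-\ell)=x_2(-\tau;\ell)$. Also $f_1=f_2=f$, with $f(-\tau)=\bar f(\tau)$. Changing the sign of $\ell$ therefore interchanges $\mathcal I_1$ and $\mathcal I_2$ and conjugates $\mathcal I_\varepsilon$. So $\mathcal N_{\rm lin}$ is even in $\ell$ and has no $\ell^3$ term. ∎

We now evaluate $\mathcal G$ for an even switching function $\chi$, writing $t=s-\tau$ and $y=s+\tau$.

*Initially static detectors.* Let $u_1=u_2=u$ and $D=d\,\xi$, where $\xi$ is a unit vector orthogonal to $u$. Let $\operatorname{supp}\chi\subset[-\tau_0,\tau_0]$, with $d>2\tau_0$. Then $X^2=d^2-t^2$, and

$$
Q=d^2(\tau^2+\tau s+s^2)R_{\xi0\xi0},\qquad
\frac{\mathrm{Ric}(X,X)}{X^2}=\frac{d^2(R_{00}+R_{\xi\xi})+2d\,t\,R_{0\xi}}{d^2-t^2}-R_{00}.
$$

The term odd in $t$ integrates to zero. The constant $-R_{00}$ cancels against the local Ricci terms in (15). This proves Eq. (1), with

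$$
K=\frac{d^2}{12}M_0>0,\qquad A=\frac{d^2}3\langle\tau^2+\tau s+s^2\rangle_2 .\tag{23}
$$

Now $\tau^2+\tau s+s^2=(3y^2+t^2)/4$, and a factor $y^2$ acts as $-\partial_\omega^2$. Also $\langle1\rangle_2=-\partial_dM_0/2d$ and $\langle t^2\rangle_2=d^2\langle1\rangle_2-M_0$. Hence, for any switching function,

$$
A=\frac d8\,\partial_d\partial_\omega^2M_0-\frac{d^2}{24}\,(d\,\partial_d+2)M_0 .\tag{24}
$$

The tidal and Ricci coefficients are thus fixed by the flat non-local term alone.

*Detectors in transverse motion.* Let $u_{1,2}=u\cosh\eta\mp n\sinh\eta$ and $D=d\,\xi$, with $u,\xi,n$ orthonormal and with (12) in force. Then $X=d\,\xi+t\cosh\eta\;u+y\sinh\eta\;n$, so $X^2$ is even in both $t$ and $y$. In (15), terms odd in $t$ integrate to zero, and terms odd in $y$ have purely imaginary integrals. What remains is

$$
\begin{aligned}
\mathcal G={}&\frac{d^2}3\Big[\cosh^2\!\eta\,\langle\tau^2+\tau s+s^2\rangle_2\,R_{\xi0\xi0}+\sinh^2\!\eta\,\langle\tau^2-\tau s+s^2\rangle_2\,R_{\xi n\xi n}\Big]\\
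&+\frac13\sinh^2\!2\eta\;\langle\tau^2s^2\rangle_2\,R_{n0n0}+B\mu\\
&+\frac1{12}\Big\langle d^2R_{\xi\xi}+\cosh^2\!\eta\,(t^2+X^2)R_{00}+\sinh^2\!\eta\,(y^2+X^2)R_{nn}\Big\rangle_1 .
\end{aligned}\tag{25}
$$

No component with a single time index occurs. In the frame of the mean velocity, the magnetic part of the curvature therefore does not affect the negativity at this order. It appears in the rest frame of one detector, used in [1], only through the boost between the two frames. The purely spatial component $R_{\xi n\xi n}$, for which [1] reported no dependence, enters at second order in the velocity.

### C. Gaussian switching

To compare with [1], take initially static detectors with $\chi=e^{-\tau^2}$, so that $\ell=\bar T$, and let $\mu=0$. Theorem 1 applies to any smooth even truncation of this function. The kernels in (15) and (16) are tempered, so the coefficients converge as the truncation is removed. We give their limits.

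Put $Z=e^{-\omega^2/2}/4\pi$, so that $F^2=4\pi^2Z$. The integrals over $y$ and $t$ give the known flat result

$$
M_0=\frac{e^{-(\omega^2+d^2)/2}}{4\sqrt{2\pi}\,d}\Big[\mathrm{erfi}\frac d{\sqrt2}-i\Big].
$$

It obeys $d\,\partial_dM_0=Z-(1+d^2)M_0$ and $\partial_\omega^2M_0=(\omega^2-1)M_0$. Equation (24) becomes

$$
A=\frac Z{24}\big(3\omega^2-3-d^2\big)+\frac{M_0}{24}\big[d^4+(2-3\omega^2)d^2+3-3\omega^2\big].\tag{26}
$$

Repeating the static calculation with $\alpha\neq0$, the coefficient of $\bar T^2$ in $\mathcal N^{(2)}$ is

$$
\mathrm{Re}\big(e^{-i\alpha}A\big)R_{\xi0\xi0}+\frac{d^2|M_0|}{12}(R_{00}+R_{\xi\xi})-F^2(1-\cos\alpha)\Big[W(p,p)-\frac{R_{00}}{48\pi^2}\Big],\tag{27}
$$

where $\tan\alpha=-1/\mathrm{erfi}(d/\sqrt2)$. The Gaussian tails keep the detectors in causal contact, and a state dependence survives at every finite $d$. Its factor $1-\cos\alpha$ falls off like $d^2e^{-d^2}$.

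Appendix B of [1] gives a closed form for $A$. It agrees with (26), except that its first term has $7d^2$ in place of $d^2$. The integral (23) tends to zero as $d\to\infty$. Equation (26) does so, since it gives $A\simeq-Z(\omega^2-\frac43)/4d^2$, whereas the form with $7d^2$ does not.

## IV. Entanglement as a probe of curvature

We return to initially static, spacelike separated detectors. Fix $\chi,\omega,d$, take $m$ and $\zeta$ as known, and vary only the orthonormal pair $(u,\xi)$ at $p$. Define

$$
\Phi(u,\xi)=\lim_{\ell\to0}\ell^{-2}\big(\mathcal N^{(2)}-\mathcal N_0\big).
$$

By (1), this limit exists and is the same in every state. If $\mathcal N_0>0$, the detectors are entangled for small $\ell$, and $\Phi$ can be read from their negativity. Write $\Phi_\beta$ for its value after $(u,\xi)$ is boosted in its own plane with rapidity $\beta$.

**Theorem 3.**

*(a) For every such choice of $\chi,\omega,d$, the function $\Phi$ determines the trace-free Ricci tensor at $p$. Moreover:*

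- *$\mathrm{Ric}(k,k)\geq0$ for all null $k$ at $p$ if and only if $\Phi_\beta$ is convex in $\beta$ for every $(u,\xi)$.*
- *$\mathrm{Ric}\propto g$ at $p$ if and only if $\Phi_\beta$ is independent of $\beta$ for every $(u,\xi)$.*

*(b) The function $\Phi$ determines the whole Riemann tensor at $p$ if and only if $A\ne0$ and $A\neq12(\zeta-\frac16)B$. In that case its values on twenty fixed pairs $(u,\xi)$ suffice.*

*(c) For every $d>2\tau_0$ and every $\zeta$, there are a gap $\omega$ and a smooth, even, non-negative $\chi$ supported in $[-\tau_0,\tau_0]$ for which $\mathcal N_0>0$ and both conditions in (b) hold.*

*Proof.* Let $k_\pm=u\pm\xi$ and $R_\pm=\mathrm{Ric}(k_\pm,k_\pm)$. The boost multiplies $k_\pm$ by $e^{\pm\beta}$ and leaves $R_{\xi0\xi0}$ unchanged. Equation (1) therefore gives

$$
\Phi_\beta=\Psi+\tfrac12K\big(e^{2\beta}R_++e^{-2\beta}R_-\big),\qquad \Psi=A\,R_{\xi0\xi0}+B\mu .\tag{28}
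$$

Since $K>0$, for any $\beta\ne0$,

$$
R_\pm=\frac1{2K}\Big[\frac{\Phi_\beta+\Phi_{-\beta}-2\Phi_0}{\cosh2\beta-1}\pm\frac{\Phi_\beta-\Phi_{-\beta}}{\sinh2\beta}\Big].\tag{29}
$$

A symmetric tensor is fixed, up to a multiple of the metric, by its values on null vectors. So $\Phi$ determines $S_{ab}=R_{ab}-\frac14Rg_{ab}$. The function (28) is convex exactly when $R_+,R_-\ge0$, and constant exactly when both vanish. This proves (a).

For (b), Eqs. (28) and (29) give $\Psi$. Summing over an orthonormal triad $\xi_i$ orthogonal to $u$, and using $\sum_iR_{i0i0}=R_{00}=S_{00}-R/4$, we find

$$
\sum_{i=1}^3\Psi(u,\xi_i)=A\,S_{00}+3Bm^2+\frac R4\Big[12\big(\zeta-\tfrac16\big)B-A\Big].\tag{30}
$$

Under the stated conditions, this determines $R$, and then $R_{\xi0\xi0}=(\Psi-B\mu)/A$ for every timelike plane. The polynomial $R(x,x',x,x')$ is now known on an open set of pairs of vectors, hence for all pairs. Polarization gives the Riemann tensor.

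The map from curvature tensors to functions $\Phi-Bm^2$ is thus linear and injective on a twenty-dimensional space. The evaluations at pairs $(u,\xi)$ span the dual space, so twenty of them form a basis.

Conversely, if $A=0$ the Weyl tensor does not appear in $\Phi$. If $A=12(\zeta-\frac16)B$, adding a tensor of constant curvature leaves $\Phi$ unchanged.

Part (c) is proved in Appendix B. ∎

For conformal coupling, the two conditions in (b) reduce to $A\neq0$. Equation (29) needs no condition on the switching beyond those already imposed.

*The stress tensor at the next order.* For static detectors $F$ and $F'$ are real and $P=Fd\,\xi+2iF'u$. Equation (20) becomes

$$
\delta\mathcal N^{(2)}=-\tfrac12\ell^4\Big[d^2F^2\,\delta\langle(\nabla_\xi\phi)^2\rangle+4F'^2\,\delta\langle(\nabla_u\phi)^2\rangle\Big]+O(\ell^5).\tag{31}
$$

For minimal coupling, $T_\pm:=T_{ab}k_\pm^ak_\pm^b=(k_\pm\cdot\nabla\phi)^2$. Up to a term independent of $\beta$, the coefficient of $\ell^4$ in the boosted frame is

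$$
-\tfrac18\big(d^2F^2+4F'^2\big)\big(e^{2\beta}\,\delta\langle T_+\rangle+e^{-2\beta}\,\delta\langle T_-\rangle\big).
$$

This has the same form as (28). Unless $F=F'=0$, the three-frame combination (29) that gives the null Ricci curvature at order $\ell^2$ also gives the difference in null energy between two states at order $\ell^4$.

## V. Checks in de Sitter and Einstein static spacetimes

We test (1) for a massless conformally coupled field, in two backgrounds where the two-point function is known exactly.

*de Sitter spacetime.* In the Bunch–Davies state, $4\pi^2G=H^2/[2(1-\cos H\sigma)]$. For our geodesics, with $h=H\ell$,

$$
\cos H\sigma=\cosh h\tau\,\cosh hs\,\cos hd-\sinh h\tau\,\sinh hs .
$$

Expanding in $h$,

$$
4\pi^2\ell^2G=\frac1{X^2}-\frac{h^2d^2(\tau^2+\tau s+s^2)}{3(X^2)^2}+\frac{h^2}{12}+O(h^4).\tag{32}
$$

Setting $d=0$ gives the local kernel, which contains the same constant $h^2/12$. The constant cancels, and the correction to the negativity is $-\ell^2H^2A$. This agrees with (1), since $R_{\xi0\xi0}=-H^2$, $R_{00}+R_{\xi\xi}=0$ and $\mu=0$.

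Both new terms in (1) vanish here. The de Sitter comparison made in [1] could therefore not have revealed them.

*Einstein static universe.* For radius $\ell_R$, put $h=\ell/\ell_R$. In the ground state,

$$
4\pi^2\ell^2G=\frac{h^2}{2(\cos ht-\cos hd)}=\frac1{X^2}+\frac{h^2d^2}{6X^2}-\frac{h^2}{12}+O(h^4).\tag{33}
$$

The constant again cancels, leaving the correction $h^2d^2M_0/6$. This agrees with (1), since $R_{\xi0\xi0}=R_{00}=0$ and $R_{\xi\xi}=2/\ell_R^2$.

In this background the interval between the detectors is exactly that of flat spacetime. An expansion of the interval alone predicts no effect, and the whole correction comes from the term $K$.

## VI. Concluding remarks

We have obtained the complete leading correction to the entanglement between two small geodesic probes, and identified when it is universal. We close with some observations.

1. Universality does not come from the state being a small effect. The state changes the local and non-local terms at the same order as the curvature does. For mirror configurations, reflection positivity aligns the two changes, so that they cancel in the negativity.

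2. In addition to the tidal term found in [1], the negativity contains a Ricci term of definite sign. Positive null Ricci curvature contributes positively, for every gap and every even switching function of spacelike separated static probes.

3. By Theorem 3 and the contracted Bianchi identity, the vacuum Einstein equations with a cosmological constant hold exactly when $\Phi$ is invariant under longitudinal boosts at every event. This is reminiscent of Jacobson's entanglement equilibrium [22]. Here it is a statement about detector measurements, and it involves no hypothesis about entropy.

4. For a massless field in flat spacetime at temperature $\Theta$, Eq. (31) gives $\delta\mathcal N^{(2)}\simeq-\frac{\pi^2}{60}(\ell\Theta)^4\big(\frac13d^2F^2+4F'^2\big)$. The term of order $\Theta^2$, present in each detector's response, is absent. The sign agrees with the thermal degradation found in [23].

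5. Our results concern order $c_0^2$ and are asymptotic in $\ell$. How small $\ell$ must be depends on the state, through the derivatives of $W$ near $p$. We make no claim about higher orders in the coupling or about the size of the signal in an experiment.

## Appendix A: Geodesic interval between the two trajectories

We use Riemann normal coordinates centred on $x_1(0)$; see, for example, [24]. Identify vectors at this point with those at $p$ by parallel transport, and divide all coordinates by $\ell$. Replacing the curvature at $x_1(0)$ by that at $p$ changes only terms of order $\ell^3$. Then

$$
g_{ij}=\eta_{ij}-\tfrac13\ell^2R_{ikjl}x^kx^l+O(\ell^3),\qquad
\Gamma^i_{jk}=-\tfrac13\ell^2\big(R^i{}_{jkl}+R^i{}_{kjl}\big)x^l+O(\ell^3).
$$

The squared distance is the stationary value of $\int_0^1g(\dot x,\dot x)$. Its first-order change is therefore the metric perturbation integrated along the straight line. This gives

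$$
\sigma^2(x,x')/\ell^2=(x'-x)^2-\tfrac13\ell^2R(x,x',x,x')+O(\ell^3).
$$

The first detector is at $x=a$ exactly, and the second is at $x'=D+b+\ell^2e+O(\ell^3)$. For any vector $Y$, parallel transport of $u_2$ along the ray to $D$ contributes $\frac16R(Y,D,b,D)$ to $Y\cdot e$. The geodesic equation for the second detector contributes $-\frac13R(Y,b,D,b)$. Hence

$$
\sigma^2/\ell^2=X^2+\tfrac13\ell^2\big[R(X,D,b,D)-2R(X,b,D,b)-R(a,D+b,a,D+b)\big]+O(\ell^3).
$$

Inserting $X=D+b-a$, the three terms in the bracket are

$$
\begin{aligned}
R(X,D,b,D)&=R(b,D,b,D)-R(a,D,b,D),\\
-2R(X,b,D,b)&=-2R(b,D,b,D)-2R(a,b,b,D),\\
-R(a,D+b,a,D+b)&=-R(a,D,a,D)-2R(a,b,a,D)-R(a,b,a,b).
\end{aligned}
$$

Their sum is $-Q$, which proves (5) and (6). All quantities are smooth in $(\ell,\tau,s)$, so the remainders may be differentiated in $\tau$ and $s$.

## Appendix B: Existence of suitable switching functions

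That vacuum entanglement can be extracted at any separation is known [4, 25]. Theorem 3(c) needs this for identical, even, non-negative switching functions, together with the two non-degeneracy conditions. We give a direct proof in three steps.

*Step 1: a complex window.* On complex functions in $C_c^\infty(-\tau_0,\tau_0)$, define

$$
\|g\|^2=\int_0^\infty k\,|\hat g(k)|^2dk,\qquad
\mathcal M(g,g')=\iint\frac{g(\tau)\,\overline{g'(s)}}{d^2-(\tau+s)^2}\,d\tau\,ds .
$$

The Hermitian form $\mathcal M$ is non-negative, by the identity (13). Call $g$ *symmetric* if $g(-\tau)=\bar g(\tau)$. The function $f=\chi e^{i\omega\tau}$ is symmetric for even $\chi$, and $4\pi^2\mathcal N_0=\mathcal M(f,f)-\|f\|^2$.

We claim that some symmetric $g$ has $\mathcal M(g,g)>\|g\|^2$. Suppose not. Every $g$ can be written as $g_1+ig_2$, with $g_1,g_2$ symmetric. Both Hermitian forms are real on pairs of symmetric functions, so both split as sums over $g_1$ and $g_2$. Then $\mathcal M(g,g)\le\|g\|^2$ for all $g$.

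Apply the Cauchy–Schwarz inequality to $\mathcal M(g,g')$ and let $g'$ tend to a delta function at the origin. This gives

$$
\Big|\int\frac{g(\tau)\,d\tau}{d^2-\tau^2}\Big|\le\frac{\|g\|}{d}.
$$

By the Riesz theorem, this functional equals $\int_0^\infty k\,\psi(k)\hat g(k)\,dk$ for some $\psi\in L^2(k\,dk)$.

The function $\int_0^\infty k\,\psi(k)e^{ikz}dk$ is holomorphic for $\mathrm{Im}\,z>0$. Its distributional boundary value on $(-\tau_0,\tau_0)$ is $(d^2-\tau^2)^{-1}$. By uniqueness of boundary values, it equals

$$
\frac1{d^2-z^2}=\frac1d\int_0^\infty\sin(kd)\,e^{ikz}dk .
$$

So $\psi=\sin(kd)/kd$. This is not in $L^2(k\,dk)$, and the contradiction proves the claim.

*Step 2: a real, non-negative switching function.* Take $g$ from Step 1. Let $\chi_0\in C_c^\infty(-\tau_0,\tau_0)$ be even and non-negative, with $\chi_0\ge2|g|$. Then

$$
\chi=g\,e^{-i\omega\tau}+\bar g\,e^{i\omega\tau}+\chi_0
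$$

is real, even and non-negative, and $f=g+\bar g\,e^{2i\omega\tau}+\chi_0e^{i\omega\tau}$.

As $\omega\to\infty$, the last two terms tend to zero in the norm $\|\cdot\|$, because $\hat{\bar g}$ and $\hat\chi_0$ decay rapidly. Their contributions to $\mathcal M(f,f)$ tend to zero by the Riemann–Lebesgue lemma. Hence $\mathcal N_0>0$ for large $\omega$. Fix such an $\omega$.

*Step 3: non-degeneracy.* Both $A$ and $A-12(\zeta-\frac16)B$ are real quadratic forms in the even function $\chi$. Evaluate them on $\chi_\epsilon(\tau)=\epsilon^{-1}\chi_0(\tau/\epsilon)$. As $\epsilon\to0$, Eqs. (23) and (16) give

$$
A=\epsilon^2\big(C_1+o(1)\big),\qquad B=C_2\ln(1/\epsilon)+O(1),\qquad C_1,C_2>0 .
$$

So both forms are nonzero on $\chi_\epsilon$ for small $\epsilon$, whether or not $\zeta=\frac16$. Fix such an $\epsilon$.

On $\chi+\kappa\chi_\epsilon$, each form is a quadratic polynomial in $\kappa$ with nonzero leading coefficient. For all sufficiently small $\kappa>0$, both are therefore nonzero, while $\mathcal N_0$ stays positive by continuity. This proves Theorem 3(c). ∎
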